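# Pattern Formation in Quantum Ferrofluids: a Universal Threshold in Harmonic Traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipolar condensates stabilized by quantum fluctuations form droplet, honeycomb and labyrinthine ground states. The boundary of this patterned region has so far come from simulations and restricted variational ansätze. We derive it from the three-dimensional extended Gross-Pitaevskii functional for a cylindrically symmetric harmonic trap of any aspect ratio. The result holds in the limit where the oscillator length is large compared with the dipolar length, and assumes nothing about the shape or amplitude of the pattern. Patterns first appear when the binding energy per atom of the quantum liquid reaches $B_*\hbar\sqrt{\omega_z^2+2\omega_r^2}$, where $B_*$ is a universal constant with $1.706\le B_*\le1.862$. This fixes $\epsilon_{dd}-1$ at the tip of the phase diagram to within 3%. We also prove that the pattern retreats to a ring near the rim at high atom numbers, and we bound its wavenumber from both sides.

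## I. Introduction

A magnetic fluid lowers its dipolar energy by breaking up into domains aligned with the field. In dipolar Bose-Einstein condensates (BECs), this tendency competes with zero-point motion and with the repulsion due to quantum fluctuations. Hertkorn *et al.* [1] computed the resulting phase diagram in an oblate trap and found droplet, honeycomb, labyrinthine and pumpkin states. They observed that the critical scattering length first rises with atom number and then turns over, that the pattern moves toward the rim of large clouds, and that its spacing follows the oscillator length.

Related trapped states were computed in Ref. [2]. For the infinite plane, Zhang, Maucher and Pohl [3] found a critical point using numerics and a small-amplitude expansion. Later work added stripes and simplified variational theories [4], as well as tilted dipoles [5]. Linear stability is described by the roton spectrum [6] and its local-density version [7]. Mathematical work has established the existence of minimizers [8].

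These methods compare selected candidate states or test small perturbations. Since the transition is generically of first order, they cannot exclude an untested pattern of finite amplitude. To our knowledge, no bound covering all patterns has located the boundary.

Here we obtain such a bound and reduce the trapped problem to one universal function. Section II introduces the scales. Section III states the phase boundary, the location of the pattern and its wavenumber. Section IV gives the scaling law and compares it with published simulations, and Sec. V concludes. Complete proofs are in the Supplementary material.

## II. Methodology

We use the functional of Ref. [1],

$$E=\int d^3r\Big[\frac{\hbar^2}{2M}|\nabla\psi|^2+V_{\rm ext}n+\frac{g_s}{2}n^2+\frac{g_{dd}}{2}n\,(U_{dd}*n)+\frac25g_{\rm qf}n^{5/2}\Big],\tag{1}$$

with $n=|\psi|^2$, $\int n=N$, $V_{\rm ext}=M(\omega_r^2r^2+\omega_z^2z^2)/2$ and $\lambda=\omega_z/\omega_r$. The couplings are

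$$g_s=\frac{4\pi\hbar^2a_s}{M},\qquad g_{dd}=\epsilon_{dd}g_s,\qquad g_{\rm qf}=\frac{32}{3\sqrt\pi}g_sa_s^{3/2}\Big(1+\frac32\epsilon_{dd}^2\Big),$$

with $\epsilon_{dd}=a_{dd}/a_s>1$. Ground states exist by the direct method, since the trap provides compactness, and can be taken nonnegative.

We write positions as $(x,z)$ with $x\in\mathbb R^2$ and $r=|x|$, and wave vectors as $(q,k)$. Convolution with $U_{dd}$ equals $3P-1$, where $P\ge0$ is the Fourier multiplier $k^2/(q^2+k^2)$. With $g=g_{dd}-g_s$, the remaining local energy is $-gn^2/2+2g_{\rm qf}n^{5/2}/5$. It describes a liquid with saturation density $n_s=(5g/6g_{\rm qf})^2$ and binding energy per atom $\mu_s=gn_s/6$ (cf. Ref. [9]).

We define

$$\Omega=\sqrt{\omega_z^2+2\omega_r^2},\qquad l=\sqrt{\frac{\hbar}{M\Omega}},\qquad L^2=\frac{3g_{dd}n_s}{M\Omega^2},$$

and the two dimensionless numbers

$$B=\frac{\mu_s}{\hbar\Omega}=\frac{25\pi^2}{6144}\frac{l^2}{a_s^2}\frac{(\epsilon_{dd}-1)^3}{(1+\frac32\epsilon_{dd}^2)^2},\qquad \delta^2=\frac{l^2}{L^2}=\frac{\epsilon_{dd}-1}{18B\epsilon_{dd}}.\tag{2}$$

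Measure lengths in $L$ and energy in $\hbar\Omega n_sL^3$, and set $m=n/n_s$. Then Eq. (1) becomes exactly

$$\mathcal E[m]=\frac{\delta^2}{2}\int|\nabla\sqrt m|^2+\frac1{\delta^2}\Big(\int Vm+\frac12\langle m,Pm\rangle\Big)+B\int F(m),\tag{3}$$

where $F(m)=-3m^2+2m^{5/2}$ and $V=(\omega_r^2r^2+\omega_z^2z^2)/2\Omega^2$. We study $\delta\to0$ at fixed $B$. This is the weak-confinement limit, in which $a_{dd}/l\propto\delta^3$ and the cloud is many pattern periods wide.

### Background profile

The bracket in Eq. (3) is minimized by a Thomas-Fermi ellipsoid [10],

$$\bar m=\big(p(x)-z^2/2\big)_+,\qquad p(x)=p_0(1-r^2/R^2),\qquad R=\kappa\sqrt{2p_0},\tag{4}$$

where $\kappa$ depends only on $\lambda$. The vertical curvature is fixed by $\nabla^2V=1$, which is why $\Omega$ is the relevant frequency. We parametrize the atom number by $p_0$:

$$N=\frac{\kappa^2(2p_0)^{5/2}}{45}\,\frac{l}{a_{dd}}\,\delta^{-5}.\tag{5}$$

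The potential $W=V+P\bar m-\mu$, with the appropriate constant $\mu$, vanishes on the ellipsoid and is positive outside it (Supplement A). For $\rho=m-\bar m$ with $\int\rho=0$, the energy $\mathcal E$ therefore equals a constant plus

$$X[m]=K+D+BU+\delta^{-2}\!\int Wm,\tag{6}$$

$$K=\frac{\delta^2}2\int|\nabla\sqrt m|^2,\qquad D=\frac{\langle\rho,P\rho\rangle}{2\delta^2},\qquad U=\int[F(m)-F(\bar m)].$$

We measure the pattern above a planar region $O$ by the contrast

$$C(O)=\int_{O\times\mathbb R}(\sqrt m-\sqrt{\bar m})^2 .$$

### Column problem

Each vertical column of Eq. (4) is a parabola $m_p(z)=p-z^2/2$ on $|z|<\ell=\sqrt{2p}$. Let $y=x/\delta$ be the microscopic in-plane coordinate.

A *pattern* at peak density $p$ is a field $J(y,z)\in\mathbb R^2$ with compact support in $\mathbb R^2\times(-\ell,\ell)$, such that $J$ and $\nabla_y\cdot J$ are Lipschitz and $m=m_p+\nabla_y\cdot J>0$. We assign to it

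$$\mathcal K=\tfrac12\!\int|\nabla_y\sqrt m|^2,\qquad \mathcal D=\tfrac12\!\int|\partial_zJ|^2,$$

$$\mathcal U=\int[F(m)-F(m_p)],\qquad \mathcal C=\int(\sqrt m-\sqrt{m_p})^2 .$$

The column threshold and the energy per area are

$$\frac1{B_c(p)}=\sup_{J\ne0}\frac{-\mathcal U}{\mathcal K+\mathcal D},\qquad e_B(p)=\inf_{T,J}\frac{\mathcal K+\mathcal D+B\,\mathcal U}{T^2},\tag{7}$$

where in the infimum $J$ is supported above a square of side $T$. Thus $e_B\le0$, and $e_B(p)<0$ exactly when $B>B_c(p)$. For $p\le0$ we set $B_c=\infty$ and $e_B=0$. The function $B_c$ contains no parameter of the trap or of the atomic species.

## III. Onset of patterns in quantum ferrofluids

The first result shows that the trapped ground state decides column by column whether to form a pattern.

**Theorem 1.** *Fix $\lambda,B,p_0>0$ and let $\delta\to0$. Every family of ground states has the following properties.*

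*(a) The energy satisfies $X\to\int e_B(p(x))\,d^2x$.*

*(b) If $O$ is compact and $B<B_c(p(x))$ throughout $O$, then $C(O)\to0$. If $O$ is open, then*

$$\liminf C(O)\ge\frac1{1.334\,B}\int_O|e_B(p(x))|\,d^2x .$$

*The right side is positive as soon as $B>B_c(p(x))$ at one point of $O$.*

*(c) Suppose the limit in (a) is nonzero. In physical units, let $k_{\rm rms}^2=\int|\nabla\psi|^2\big/\int(\psi-\sqrt{n_s\bar m})^2$. Then*

$$1-o(1)\le(k_{\rm rms}l)^2\le1.334\,B+o(1).$$

The second result locates the threshold.

**Theorem 2.** *For all $p>0$,*

$$B_c(p)\ge\max\Big\{1.706,\ \frac{0.85}{\sqrt p},\ 1.84\sqrt p\Big\},\qquad \frac1{B_c(p)}\ge\frac{24}5p-\frac{225\pi}{128}p^{3/2}.\tag{8}$$

*In particular, $B_*=\min_pB_c(p)$ satisfies $1.706\le B_*\le1.862$.*

The second inequality in Eq. (8) comes from the roton instability at wavenumber $\sqrt2/l$. It is the weak-confinement form of the calculations in Refs. [3,6], and gives $B_c(0.336)\le1.862$. The first inequality is new and covers every pattern of every amplitude. It shows that no first-order transition can precede the earliest of these roton instabilities by more than about 9% in $B$.

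**Phase boundary.** The cloud contains columns with all peak densities up to $p_0$. By Theorem 1, the contrast vanishes in the limit when $B$ is below, and stays positive when $B$ is above,

$$B_{\rm on}(p_0)=\min_{0<p\le p_0}B_c(p).\tag{9}$$

This curve is the same for every aspect ratio. It diverges as $p_0\to0$, lies in $[1.706,1.862]$ for $p_0\ge0.336$, and equals $B_*$ exactly for $p_0\ge1.03$. Since $B$ decreases with $a_s$, the critical scattering length rises with atom number and then reaches a plateau.

**Core and crust.** By Eq. (8), a pattern can occupy only columns with

$$(0.85/B)^2\le p_0(1-r^2/R^2)\le(B/1.84)^2.\tag{10}$$

Once $p_0>(B/1.84)^2$, the central columns are unmodulated over their whole height. The pattern is then confined to a ring whose relative width is at most of order $1/p_0\propto N^{-2/5}$. This accounts for the outward motion of the honeycomb and pumpkin structures reported in Ref. [1].

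**Length scale.** Just above the tip, Theorem 1(c) gives $1\le k_{\rm rms}l\le1.58$, whatever the morphology. The radial confinement enters through $l=l_z(1+2/\lambda^2)^{-1/4}$, where $l_z=\sqrt{\hbar/M\omega_z}$.

## IV. Scaling properties of the phase boundary

The rescaled model of Ref. [1] has four parameters. In the weak-confinement limit, its boundary collapses onto the single curve (9) in the $(p_0,B)$ plane. Expanding Eq. (2), the tip obeys

$$\epsilon_{dd,c}-1\simeq\Big(\frac{1536B_*}{\pi^2}\Big)^{1/3}\Big(\frac{a_{dd}}{l}\Big)^{2/3},\tag{11}$$

with a prefactor between $6.42$ and $6.62$.

Published simulations have finite $\delta$, so the following comparisons are consistency checks and are not covered by the theorems. They use the unexpanded Eq. (2).

Reference [1] treats $^{162}$Dy with $a_{dd}=130a_0$ and $\omega/2\pi=(125,125,250)$ Hz, for which $\delta\approx0.1$ and $\kappa\approx1.22$.

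| Quantity | This work | Simulations of Ref. [1] |
|---|---|---|
| Largest critical $a_s$ | $90.0$–$90.9\,a_0$ | honeycomb at $89.5\,a_0$, BEC at $90\,a_0$ |
| Atom number at which the rise ends | $\approx1\times10^5$ (at $p_0=0.336$) | $\approx1.2\times10^5$ |

Using $\omega_z$ in place of $\Omega$ would shift the first entry upward by about $2a_0$. The spectral peak fitted in Ref. [1] corresponds to $kl\approx1.2$ at $\lambda=2$. This lies inside the range of Theorem 1(c), although a peak position and an rms wavenumber are different quantities.

Reference [2] shows honeycomb ground states at $a_s/a_{dd}=0.78$, $0.59$ and $0.48$, in traps with $(\omega_r,\omega_z)=(0.167,0.444)$, $(1.8,5.3)$ and $(4,16)$ kHz. We read these as angular frequencies, following the convention of Ref. [3], and take $a_{dd}=132a_0$ and $M=2.7\times10^{-25}$ kg. The three states then have $B=1.96$, $1.87$ and $1.85$, although $\Omega$ varies by a factor of more than thirty.

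## V. Conclusion and outlook

In weak traps, the onset of patterns in a quantum ferrofluid is decided by the ratio of the liquid's binding energy to $\hbar\sqrt{\omega_z^2+2\omega_r^2}$. We have shown that the threshold is sharp and universal, bounded it from both sides, and determined where the pattern sits and on what scale it varies.

The theorems are asymptotic at fixed $p_0$. They give no error bar at finite $\delta$ and do not describe the slow decline of the critical scattering length at very large $N$ seen in Ref. [1]. They detect a density modulation of finite contrast, without deciding among droplets, stripes, honeycombs and concentric rings. That selection, and the exact value of $B_*$, require solving the column problem (7).

## Supplementary material

### A. Thomas-Fermi background

Let $\bar m=p_0(1-r^2/R^2-z^2/Z^2)_+$ and define

$$u_s=1-\frac{r^2}{R^2+s}-\frac{z^2}{Z^2+s},\qquad \Delta_s=(R^2+s)\sqrt{Z^2+s}.$$

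Ferrers' formula for the Newtonian potential [10,11] states that

$$(-\nabla^2)^{-1}\bar m=\frac{p_0R^2Z}{8}\int_0^\infty(u_s)_+^2\,\frac{ds}{\Delta_s}.$$

Applying $-\partial_z^2$ gives

$$P\bar m=\frac{p_0R^2Z}2\int_{s>0,\;u_s>0}\Big[\frac{u_s}{Z^2+s}-\frac{2z^2}{(Z^2+s)^2}\Big]\frac{ds}{\Delta_s}.$$

The same expression integrated over all $s>0$ is a quadratic polynomial $\mu-V$. The aspect ratio of this $V$ satisfies

$$\lambda^2=3\int_0^\infty\frac{ds}{(\kappa^2+s)(1+s)^{5/2}}\bigg/\int_0^\infty\frac{ds}{(\kappa^2+s)^2(1+s)^{3/2}},\qquad\kappa=R/Z.$$

The right side is continuous, tends to $0$ as $\kappa\to0$, and tends to $\infty$ as $\kappa\to\infty$. Every $\lambda$ is therefore attained.

Inside the ellipsoid $P\bar m=\mu-V$. Taking the Laplacian gives $\nabla^2V=-\partial_z^2\bar m=2p_0/Z^2$. Hence $\nabla^2V=1$ requires $Z^2=2p_0$, which is Eq. (4). Subtracting the two integrals gives

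$$W=\frac{p_0R^2Z}2\int_{s>0,\;u_s<0}\Big[\frac{|u_s|}{Z^2+s}+\frac{2z^2}{(Z^2+s)^2}\Big]\frac{ds}{\Delta_s}.$$

So $W$ is continuous, zero on the ellipsoid and positive outside. It diverges at infinity because $P\bar m$ is bounded. Expanding the bracket in Eq. (3) around $\bar m$ yields Eq. (6).

### B. The column problem and proof of Theorem 2

The lower bound pairs a gradient energy with a negative Sobolev norm, a standard device for magnetic domains and related patterns [12]. We combine it with Hardy inequalities adapted to the parabolic column.

**Cost of a pattern.** Put $s=\sqrt{m_p}$, $v=\sqrt m-s$ and $S=\sqrt m+s$, so that $\nabla_y\cdot J=Sv$. For any $H(z)>0$ on $(-\ell,\ell)$,

$$\int|\partial_zJ|^2+\int\frac{H''}{H}|J|^2=\int H^2|\partial_z(J/H)|^2\ge0.$$

If $w^2=-H''/H\ge0$, it follows that

$$\mathcal K+\mathcal D\ge\tfrac12\int\big(|\nabla_yv|^2+w^2|J|^2\big)\ge-\int wJ\cdot\nabla_yv=\int wSv^2.\tag{S1}$$

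The choices $H=m_p$, $\cos(\pi z/2\ell)$ and $s$ give, respectively,

$$w=\frac1s,\qquad w=\frac{\pi}{2\ell},\qquad w=\frac{\sqrt{p/2}}{s^2}.\tag{S2}$$

**Gain of a pattern.** Since $\int(m-m_p)\,d^2y=0$ at each $z$, we may subtract $F'(m_p)(m-m_p)$ from the integrand of $\mathcal U$. Factoring the result gives

$$-\mathcal U=\int\Gamma v^2,\qquad\Gamma=3S^2-\varphi(t)S^3,\qquad\varphi(t)=2-2t+4t^2-t^3,$$

where $t=s/S\in(0,1]$. Maximizing over $S$ at fixed $t$, and then over $t$, gives four bounds. In each row the maximum is at the only root in $(0,1)$ of the listed polynomial.

| Quantity | Bound at fixed $t$ | Polynomial | Root | Upper bound |
|---|---|---|---|---|
| $\Gamma$ | $4/\varphi^2$ | $3t^2-8t+2$ | $0.2792$ | $1.334$ |
| $s\Gamma/S$ | $4t/\varphi^2$ | $5t^3-12t^2+2t+2$ | $0.5943$ | $0.586$ |
| $\Gamma/S$ | $9/(4\varphi)$ | $3t^2-8t+2$ | $0.2792$ | $1.3$ |
| $s^2\Gamma/S$ | $2187t^2/(256\varphi^3)$ | $7t^3-16t^2+2t+4$ | $0.6961$ | $0.3842$ |

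Combine the last three rows with Eq. (S1) and the three weights (S2). This gives

$$B_c\ge\frac1{0.586},\qquad B_c\ge\frac{\pi}{2.6\sqrt{2p}},\qquad B_c\ge\frac{\sqrt{p/2}}{0.3842},$$

which proves the first part of Eq. (8). The first row, and Eq. (S1) with $wS=S/s\ge1$, also give

$$\mathcal K+\mathcal D\ge\mathcal C,\qquad-\mathcal U\le1.334\,\mathcal C.\tag{S3}$$

**Upper bound on $B_c$.** Take

$$J=a\,u(z)\,\zeta(y/T)\,\hat e_1\frac{\sin(\sqrt2y_1)}{\sqrt2},$$

with $u$ and $\zeta$ smooth and compactly supported. Let $a\to0$ and then $T\to\infty$. After division by $a^2T^2\int\zeta^2/2$,

$$\mathcal K+\mathcal D\to\frac14\int\Big(\frac{u^2}{m_p}+u'^2\Big)dz,\qquad\mathcal U\to\frac12\int F''(m_p)u^2\,dz.$$

Now let $u\to m_p$ in $H^1_0(-\ell,\ell)$. The term $\int u^2/m_p$ converges by the Hardy inequality above, and $\int m_p'^2=\int m_p$. Therefore

$$\frac1{B_c}\ge\frac{\int(6m_p^2-\frac{15}2m_p^{5/2})}{\int m_p}=\frac{24}5p-\frac{225\pi}{128}p^{3/2}.$$

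The maximum is $0.53724\ldots$, at $\sqrt p=2048/(1125\pi)$. This proves the bounds of Theorem 2.

**Continuity.** Rescale $z$ by $\sqrt p$, and $m$ and $J$ by $p$. Then $\mathcal K+\mathcal D$ scales as $p^{3/2}$, while the two terms of $\mathcal U$ scale as $p^{5/2}$ and $p^3$.

It follows that $1/(pB_c)$ is a supremum of affine functions of $\sqrt p$, and it is finite by Eq. (8). Likewise, $p^{-3/2}e_B$ is an infimum of affine functions of $(Bp,Bp^{3/2})$. It is finite because $-\alpha m^2+\beta m^{5/2}$ is bounded below for $\alpha,\beta>0$.

Finite convex and concave functions are continuous on open sets. Together with Eq. (8), this makes $1/B_c$ and $e_B$ continuous on all of $\mathbb R$. It also shows that the minima defining $B_*$ and $B_{\rm on}$ are attained.

**Dilations.** The map $J\mapsto bJ(y/b,z)$, $T\mapsto bT$ multiplies $\mathcal K/T^2$ by $b^{-2}$ and $\mathcal D/T^2$ by $b^2$. It leaves $\mathcal U/T^2$ unchanged. Hence, for all $\sigma>0$,

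$$\sigma\mathcal K+\sigma^{-1}\mathcal D+B\,\mathcal U\ge T^2e_B(p).\tag{S4}$$

### C. Trial states in the trap

From here on, $\eta>0$ is small and $o(1)$ refers to $\delta\to0$ at fixed $\eta$. Constants $c$ are independent of $\eta$ and $\delta$, and constants $c_\eta$ are independent of $\delta$. Write $I=\int e_B(p(x))\,d^2x$. We show that

$$\limsup_{\delta\to0}\,\min X\le I.\tag{S5}$$

First regularize the edge by $\bar m_\delta=\gamma\,\bar m^2/(\bar m+\delta^2)$, where $\gamma=1+O(\delta^2)$ restores the mass. Then $\|\bar m_\delta-\bar m\|_\infty\le c\delta^2$ and $\int|\nabla\sqrt{\bar m_\delta}|^2\le c\log(1/\delta)$.

At each point of the compact set $\{x:e_B(p(x))\le-\eta\}$, choose a pattern whose energy per area is below $e_B+\eta$. By continuity it remains admissible, and obeys the same bound, for nearby $x$. The set can therefore be covered by finitely many squares $Q$ of a fine grid, with one such pattern $J$, of side $T$, valid throughout each square.

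Tile each $Q$ with copies of $\delta J(x/\delta,z)$, leaving a margin of width $O(\delta)$. Call the resulting field $A$, and put $m=\bar m_\delta+\nabla_x\cdot A$. For small $\delta$, this density is nonnegative, has the correct mass, and satisfies $\int Wm=0$. Moreover,

$$\langle\nabla_x\cdot A,\,P\,\nabla_x\cdot A\rangle=\int\frac{k^2|q\cdot\hat A|^2}{q^2+k^2}\le\|\partial_zA\|_2^2 .$$

In $K$, the vertical derivatives and the derivatives of $\bar m_\delta$ contribute $o(1)$. Averaging over the tiles, each square contributes at most $\int_Q(e_B+\eta)+o(1)$ to $X$. Thus $\limsup X\le I+c\eta$, which proves Eq. (S5).

### D. Reduction of an arbitrary state to column patterns

Let $K_x$ be the part of $K$ containing in-plane derivatives. Let $\mathcal Q$ be the set of closed squares of a grid of mesh $\eta$ that meet the disc $p(x)\ge0$.

**Lemma.** *Let $m=m_\delta$ have mass $\int\bar m$ and satisfy $X[m]\le c$. There are numbers $p_Q=\max_Qp+O(\eta)$ and, for small $\delta$, patterns $J_Q$ at peak density $p_Q$, supported above squares of side $\eta/\delta$, such that*

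$$\delta^2\sum_{\mathcal Q}\mathcal K\le K_x+\xi,\qquad\delta^2\sum_{\mathcal Q}\mathcal D\le D+\xi,\qquad\delta^2\sum_{\mathcal Q}\mathcal U\le U+\xi,\tag{S6}$$

*where $\xi=c\eta^{1/12}+o(1)$. For every subfamily $\mathcal Q'\subset\mathcal Q$,*

$$\Big|\delta^2\sum_{\mathcal Q'}\mathcal C-C\Big(\bigcup_{\mathcal Q'}Q\Big)\Big|\le\xi.\tag{S7}$$

**Proof.** All the quantities above are continuous in $\sqrt m$ for the norm of $H^1\cap L^2(V\,d^3r)$. By approximation at each fixed $\delta$, we may assume that $m$ is smooth with compact support.

*Step 1: a priori bounds.* Since $F(m)\ge m^{5/2}-cm$, Eq. (6) bounds $K$, $D$, $\|m\|_{5/2}$ and $\delta^{-2}\int Wm$. Hence the mass outside any fixed neighborhood of the ellipsoid is $O(\delta^2)$.

Also, $\|P^{1/2}\rho\|_2\le c\delta$, and $P^{1/2}$ has dense range. Since $\rho$ is bounded in $L^1\cap L^{5/2}$, it tends to zero weakly in $L^2$ and in $L^{5/2}$.

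*Step 2: vertical smoothing.* Let $\theta$ be a smooth probability density on $[-1,1]$. A superscript $\eta$ denotes convolution in $z$ with $\theta_\eta(z)=\eta^{-1}\theta(z/\eta)$. Let $G_t$ be a smooth radial in-plane mollifier supported in $|x|\le t$, with $0\le\hat G_t\le1$.

Take $t=\delta\sqrt\eta$. We have $\|\nabla m\|_1\le2\|\sqrt m\|_2\|\nabla\sqrt m\|_2\le c/\delta$. So convolution with $G_t$ changes $m$ and $m^\eta$ by at most $c\sqrt\eta$ in $L^1$. Furthermore,

$$\|G_t*(\rho^\eta-\rho)\|_2^2\le\sup_{q,k}\Big[\hat G_t^2\,|1-\hat\theta(\eta k)|^2\Big(1+\frac{q^2}{k^2}\Big)\Big]\langle\rho,P\rho\rangle\le c\Big(1+\frac{\eta^2}{t^2}\Big)\delta^2=c(\delta^2+\eta).$$

The mass outside a fixed ball is $o(1)$, and $\bar m$ is Lipschitz. It follows that

$$\|m^\eta-m\|_1\le c\sqrt\eta+o(1).\tag{S8}$$

*Step 3: a local vector potential.* Now take $G=G_{\eta^2}$ and define

$$\Phi(x)=\frac{x}{2\pi|x|^2}\int_{|x'|>|x|}G,\qquad A=(\Phi\,\theta_\eta)*\rho .$$

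The kernel $\Phi\theta_\eta$ lies in $L^{5/3}(\mathbb R^3)$ and is supported in a ball of radius $3\eta/2$. Since $\hat\Phi=-iq(1-\hat G)/q^2$,

$$\nabla_x\cdot A=\rho^\eta-G*\rho^\eta,\qquad\|\nabla_xA\|_2\le\|\rho\|_2 .$$

Weak convergence in $L^{5/2}$ implies that $A$ and $G*\rho^\eta$ tend to zero pointwise. The convergence is locally uniform, because translations are continuous in $L^{5/3}$.

Using $|k\hat\theta(\eta k)|\le c/\eta$ and $1-\hat G\le\eta^2|q|$, we also obtain

$$\|\partial_zA\|_2^2\le\sup_{q,k}\Big[|\hat\theta(\eta k)|^2(1-\hat G)^2\Big(1+\frac{k^2}{q^2}\Big)\Big]\langle\rho,P\rho\rangle\le(1+c\eta^2)\langle\rho,P\rho\rangle.\tag{S9}$$

*Step 4: cutting into columns.* Choose $c_0$ such that, near the ellipsoid, $p(x)-z^2/2$ changes by at most $c_0\eta$ over a distance $2\eta$. Put $p_Q=\max_Qp+3c_0\eta$.

Let $\chi=\zeta(x)^2\tau(z)^2$, with smooth cutoffs taking values in $[0,1]$ and chosen as follows:

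- $\zeta$ has compact support inside $Q$ and equals one except on a fraction $\eta$ of $Q$.
- $\tau=1$ where $m_{p_Q}\ge2c_0\eta$, and $\tau=0$ where $m_{p_Q}\le c_0\eta$.

Points above $Q$ with $\tau<1$ are farther than $2\eta$ from the ellipsoid. Also $\bar m^\eta\le(m_{p_Q}-2c_0\eta)_+$ above $Q$. Define

$$m_Q=m_{p_Q}+\nabla_x\cdot(\chi A)=\chi m^\eta+f,$$

$$f=m_{p_Q}-\chi\bar m^\eta-\chi\,G*\rho^\eta+A\cdot\nabla_x\chi .$$

By Step 3, $f\ge c_0\eta/2$ on the support of $\chi$ for small $\delta$, and $\|\nabla_xf\|_2\le c_\eta$. Hence $J_Q(y,z)=\delta^{-1}(\chi A)(\delta y,z)$ is a pattern. A change of variables gives

$$\delta^2\mathcal K=\frac{\delta^2}2\int|\nabla_x\sqrt{m_Q}|^2,\qquad\delta^2\mathcal D=\frac{\|\partial_z(\chi A)\|_2^2}{2\delta^2},\qquad\delta^2\mathcal U=\int[F(m_Q)-F(m_{p_Q})].$$

*Step 5: kinetic energy.* We have

$$|\nabla_x\sqrt{m_Q}|^2\le|\nabla_x\sqrt{\chi m^\eta}|^2+|\nabla_x\sqrt f|^2 .$$

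After multiplication by $\delta^2$, the derivatives of $\sqrt\chi$ and $\sqrt f$ contribute $o(1)$. By convexity, $\int|\nabla_x\sqrt{m^\eta}|^2\le\int|\nabla_x\sqrt m|^2$. This gives the first inequality in (S6).

*Step 6: dipolar energy.* On the support of $\partial_z\chi$, the field $A$ depends only on the part $m_{\rm out}$ of $m$ at distance at least $\eta/2$ from the ellipsoid. Young's inequality and interpolation give

$$\|A\,\partial_z\chi\|_2\le c_\eta\|m_{\rm out}\|_{10/9}\le c_\eta\|m_{\rm out}\|_1^{5/6}\|m\|_{5/2}^{1/6}\le c_\eta\delta^{5/3}=o(\delta).$$

Together with Eq. (S9), this gives the second inequality in (S6).

*Step 7: local energy and contrast.* Let $\tilde m$ and $\tilde m_0$ equal $m_Q$ and $m_{p_Q}$, respectively, on each column, and zero elsewhere. Let $\chi$ now denote the sum of the cutoffs. Then

$$\tilde m_0=\bar m+O(\eta),\qquad\tilde m=\chi m^\eta+(1-\chi)\bar m+O(\eta)+o(1),$$

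with uniform errors supported in a fixed ball.

The set $\{\chi\ne1\}$ consists of layers of total volume $O(\eta)$, together with a region where $\bar m=0$ and $m^\eta$ has mass $o(1)$. Hölder's inequality and Eq. (S8) therefore yield

$$\|\tilde m-m\|_1\le c\sqrt\eta+o(1),\qquad\|\tilde m\|_{5/2}\le\|m\|_{5/2}+c\eta^{2/5}+o(1).$$

By interpolation, $\|\tilde m-m\|_2\le c\eta^{1/12}+o(1)$. Hence $\int F(\tilde m)\le\int F(m)+\xi$, while $\int F(\tilde m_0)=\int F(\bar m)+O(\eta)$. This is the third inequality in (S6).

Equation (S7) follows from $(\sqrt a-\sqrt b)^2\le|a-b|$, applied to the pairs $(\tilde m,m)$ and $(\tilde m_0,\bar m)$. ∎

### E. Proof of Theorem 1

By Eq. (S5), the Lemma applies to ground states. In each argument below, we let $\delta\to0$ and then $\eta\to0$. Continuity of $e_B$ gives $\sum_{\mathcal Q}\eta^2e_B(p_Q)\to I$.

**(a)** Apply Eq. (S4) with $T=\eta/\delta$ to each $J_Q$, and use (S6). For every fixed $\sigma>0$,

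$$\liminf\,(\sigma K_x+\sigma^{-1}D+BU)\ge I.\tag{S10}$$

Taking $\sigma=1$ and comparing with Eqs. (6) and (S5) gives $X\to I$. It also gives $K+D+BU\to I$ and $K-K_x\to0$.

**(b)** Suppose that $B<B_c(p(x))$ on a compact set $O$. By continuity there is $B'>B$ such that, for small $\eta$, $B'\le B_c(p_Q)$ for all squares meeting $O$. On these squares $e_B(p_Q)=0$, and Eq. (S3) gives

$$\mathcal K+\mathcal D+B\,\mathcal U\ge(1-B/B')(\mathcal K+\mathcal D)\ge(1-B/B')\,\mathcal C .$$

Use Eq. (S4) on the other squares. The contrast outside the union of all squares is $o(1)$ by Step 1. Summing, we obtain

$$I\ge I+(1-B/B')\limsup C(O),$$

so $C(O)\to0$.

Now let $O$ be open. On squares contained in $O$, use $\mathcal K+\mathcal D+B\,\mathcal U\ge-1.334B\,\mathcal C$. On the others, use Eq. (S4). This gives

$$I\ge\int_{\mathbb R^2\setminus O}e_B(p(x))\,d^2x-1.334B\,\liminf C(O),$$

which is the stated bound.

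**(c)** Subtract $K+D+BU\to I$ from Eq. (S10), using $K-K_x\to0$. For every $\sigma>0$,

$$\liminf\,(\sigma-1)(K-D/\sigma)\ge0 .$$

Letting $\sigma\to1$ from both sides shows that $K-D\to0$.

Write $C=C(\mathbb R^2)$. Equations (S3), (S6) and (S7) imply $K+D\ge C-o(1)$ and $-U\le1.334\,C+o(1)$. Since $I\le0$,

$$C-o(1)\le2K\le I-BU+o(1)\le1.334B\,C+o(1).$$

By (b), $C$ stays bounded away from zero when $I\ne0$. Finally, $(k_{\rm rms}l)^2=2K/C$, which completes the proof. ∎
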